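\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\run}[1]{\medskip\noindent{\it #1 - }}

\begin{document}

\begin{frontmatter}

\title{On tunneling across horizons with two surface gravities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The detailed balance law of the tunneling method is usually obtained by continuing the action analytically through the horizon. Here analyticity and the WKB approximation are both given up, and the surface gravity may take different values $\kappa_\pm$ on the two sides, as it does on a horizon shell. The wave equation is regulated by a dispersive term of odd order $N$ in the frequency. It is proved that the ratio of emission to absorption has a limit when the regulator is removed, and the limit is found in closed form. The usual law, including its rotation and charge terms, holds if and only if $\kappa_+=\kappa_-$. Otherwise the spectrum is not thermal, and it depends on the order and sign of the dispersion however high the cutoff. Its temperature is an explicit mean of the two Hawking temperatures at low frequency, and $N$ times one of them at high frequency. For a Dirac field the limit is different, so that independence of spin is lost as well.
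\end{abstract}

\begin{keyword}
Black holes \sep Hawking radiation \sep quantum tunneling \sep modified dispersion
\end{keyword}

\end{frontmatter}

\section{Introduction}

Since it was proposed \cite{PW,SP,ANVZ}, the tunneling method has relied on one operation: the momentum of an outgoing particle has a pole at the horizon, and the pole is avoided through the complex domain. Building on Hartle and Hawking \cite{HH}, Vanzo \cite{V} made this operation covariant. Assuming only that the action is analytic in the complexified spacetime, he obtained for stationary black holes
\begin{equation}\label{db}
P_{\rm em}=P_{\rm abs}\,e^{-2\pi\omega/\kappa},\qquad \omega=E-\Omega J-e\Phi_H ,
\end{equation}
and argued that spin makes no difference.

Two lines of work support (\ref{db}) on other grounds. Moretti and Pinamonti \cite{MP} derived the Boltzmann factor from the scaling limit of Hadamard states at a smooth Killing horizon, and this was extended to spherical trapping horizons in \cite{KPV}. The second line resolves the pole by a high frequency dispersion \cite{U,BMPS,CJ,C,US,CPF,BCV}, and has recently been reconciled with the tunneling method \cite{DLS1,DLS2}. Its conclusion is that (\ref{db}) returns when the dispersive length goes to zero, whatever the dispersion.

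All these derivations need a metric with a single slope at the horizon. A horizon is a characteristic surface, however, so it is a natural place for a stationary jump in the derivatives. In general relativity such a jump is a null shell, whose pressure is proportional to the discontinuity of the surface gravity \cite{BI,BGM,MM}. In a fluid it is a kink of the flow at the sonic point. Kinks away from the horizon were studied in \cite{CJ}, and discontinuous flows in \cite{FP2}. The works closest to the present one are those of Finazzi and Parentani \cite{FP1}, who found numerically that the temperature follows an average of the slope over a ``broadened horizon''; of Coutant and Parentani \cite{CP}, who identified the width of that region and treated small perturbations inside it; and of Coutant and Weinfurtner \cite{CW}, who expressed the zero frequency temperature of the Korteweg-de Vries model through a second order equation. We know of no determination of the spectrum when the slope jumps at the horizon itself.

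We shall obtain this spectrum exactly, at all frequencies and for any size of the jump, with (\ref{db}) as the special case in which there is no jump. The background is kept fixed throughout. After recalling why the usual prescription fails we state the result and prove it, and then turn to its consequences and to rotation and spin.

\section{The tunneling ratio and the method}

Consider a spherical black hole in Painlev\'e-Gullstrand form,
\begin{equation}
ds^2=-dt^2+(dx-v\,dt)^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad r=r_H+x ,
\end{equation}
with $v(x)<0$ and $v(0)=-1$. The function $c=(1-v^2)/2$ has the sign of $x$, and its one-sided derivatives $\kappa_\pm=c'(0^\pm)$ are the outer and inner surface gravities. For example, a Reissner-Nordstr\"om exterior of charge $Q$ joined along its horizon to a Schwarzschild interior has $\kappa_-=1/2r_H$ and $\kappa_+=(1-Q^2/r_H^2)/2r_H$.

Near $x=0$ the Hamilton-Jacobi equation gives the outgoing action $I\simeq-Et+\int\omega\,dx/c$. Continuing the exterior metric we would find $2\Im I=2\pi\omega/\kappa_+$, and continuing the interior one $2\pi\omega/\kappa_-$. The substitution $c\to c-i\epsilon$ gives the average of the two. The relativistic wave equation does not decide among them, since its outgoing solutions $|x|^{i\omega/\kappa_\pm}$ on the two sides are independent. We shall see that none of the three is the limit of the regulated theory.

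To connect the two sides we use the regulator of \cite{U,CJ}. Let $\varphi(x)e^{-iEt}/r$ be a partial wave of a scalar field of charge $e$ in an electrostatic potential $\Phi(x)$. With $p=-i\partial_x$ and $\varepsilon=E-e\Phi$, the regulated equation is
\begin{equation}\label{kg}
(\varepsilon-pv)(\varepsilon-vp)\varphi=\bigl(p^2+U+2\sigma h^{2n}p^{2n+2}\bigr)\varphi .
\end{equation}
The bounded potential $U$ contains the mass, centrifugal and curvature terms, and $h$ is a short length. The dispersion is superluminal for $\sigma=1$ and subluminal for $\sigma=-1$. Its correction to the frequency has order
\[
N=2n+1\geq3 .
\]
Setting $b=-v\varepsilon$ and $W=(U-\varepsilon^2)/2$, Eq.~(\ref{kg}) becomes
\begin{equation}\label{mode}
\Bigl[\sigma h^{2n}p^{N+1}+p\,c\,p-\tfrac12(bp+pb)+W\Bigr]\varphi=0 .
\end{equation}

Only this form will be used. The coefficients are real, and on some interval $|x|\leq x_0$ we assume that
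\begin{itemize}
\item[(i)] $b$ is Lipschitz, $W$ is bounded, and $\omega=b(0)>0$;
\item[(ii)] $c$ is continuous and has the sign of $x$, it is $C^2$ for $x\neq0$ with $xc''$ bounded, and the limits $\kappa_\pm=c'(0^\pm)$ exist and are positive.
\end{itemize}
To define incoming and outgoing waves, the coefficients are continued as constants beyond $\pm x_0$. The result will not depend on $x_0$.

For small $h$, each constant region has two \emph{slow} wave numbers, which stay bounded as $h\to0$, and $2n$ \emph{fast} ones, with $h^{2n}k^{2n}\simeq-\sigma c$. On the side where $\sigma c<0$ two fast wave numbers are real. They describe waves moving towards the horizon, with a norm that has the sign of $k$, and these waves are taken to be in their ground state. The other fast waves grow or decay away from the horizon.

The \emph{emission mode} is a nonzero solution with no growing fast wave at either end and no slow wave in $x<-x_0$. These are $N$ conditions on an equation of order $N+1$, so such a solution exists. When the slow waves propagate, it is the usual out mode of the Hawking quantum \cite{CJ,C}. The currents carried by its real fast waves with $k>0$ and $k<0$ are then, in absolute value, proportional to the squared Bogoliubov coefficients $|\alpha|^2$ and $|\beta|^2$. We denote their ratio by
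\begin{equation}
R_h=|\beta/\alpha|^2=P_{\rm em}/P_{\rm abs}.
\end{equation}
The mean number of quanta emitted is $R_h/(1-R_h)$ times the greybody factor.

To write down the limit of $R_h$, put $\nu_\pm=\omega/\kappa_\pm$ and, for $j=0,\dots,N-1$,
\begin{equation}\label{G}
\tau_j^\pm=\frac{j-i\nu_\pm}{N},\qquad
G_j=\Bigl(\frac{\kappa_+}{\kappa_-}\Bigr)^{j/N}\Gamma(\tau_j^+)\,\Gamma(1-\tau_j^-).
\end{equation}
From these numbers form the sums and the $n\times n$ Toeplitz determinants
\begin{equation}\label{Z}
\mu_l=\sum_{j=0}^{N-1}\frac{e^{2\pi ijl/N}}{G_j},\qquad
Z(s)=\det\bigl[\mu_{m-r+s}\bigr]_{r,m=0}^{n-1}.
\end{equation}
The next section proves the following statement.

\begin{quote}\it
Assume {\rm (i)} and {\rm (ii)}, and let $\sigma=1$. Then $Z(-\frac12)\neq0$, the emission mode is unique up to a factor for small $h$, and
\begin{equation}\label{main}
\lim_{h\to0}\frac{P_{\rm em}}{P_{\rm abs}}=R(\omega)=
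\exp\Bigl(-\frac{2\pi\omega}{N\kappa_-}\Bigr)\,\biggl|\frac{Z(\frac12)}{Z(-\frac12)}\biggr|^2 .
\end{equation}
For $\sigma=-1$ the same holds with $\kappa_+$ and $\kappa_-$ exchanged.
\end{quote}
For the commonly used quartic regulator, $N=3$, this is
\begin{equation}\label{main3}
R(\omega)=e^{-2\pi\omega/3\kappa_-}\,
\biggl|\frac{G_0^{-1}+e^{i\pi/3}G_1^{-1}+e^{2i\pi/3}G_2^{-1}}
{G_0^{-1}+e^{-i\pi/3}G_1^{-1}+e^{-2i\pi/3}G_2^{-1}}\biggr|^2 .
\end{equation}

\section{The matching argument}

We take $\sigma=1$ until the last paragraph of this section. Let $\ell=h^{2n/N}$, which sets the width of the broadened horizon \cite{CP}, and put $X=x/\ell$ and $C(X)=c/\ell$. From now on primes and $p=-i\,d/dX$ refer to $X$. Eq.~(\ref{mode}) is equivalent to the system
\begin{equation}\label{sys}
p^N\varphi+Cp\varphi-b\varphi=\chi,\qquad \chi'=\ell\rho\,\varphi ,
\end{equation}
where $\rho=-\frac12\partial_xb-iW$ is bounded. As $\ell\to0$, $C$ tends to $\kappa_\pm X$ for $\pm X>0$. We shall solve this limiting problem exactly. The boundary conditions are imposed at $|X|=x_0/\ell$, however, so we first need estimates that hold all the way out to these points.

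\run{Separating the waves}
Fix a large $L$ and consider the two intervals $L\leq|X|\leq x_0/\ell$. All bounds below are uniform in $\ell$. They include the case $\ell=0$, where the intervals are half lines, $C=\kappa_\pm X$ and $b=\omega$. By (i) and (ii), $|C|$ is comparable to $|X|$, and
\[
C'=O(1),\qquad C''=O(|X|^{-1}),\qquad b'=O(\ell),\qquad \frac{b-\omega}{C}=O(\ell),\qquad \ell=O(|X|^{-1}).
\]
With $K=|C|^{1/2n}$, replace $\varphi,p\varphi,\dots,p^{2n}\varphi$ by
\begin{equation}\label{var}
S=\varphi+\frac{p^{2n}\varphi}{C},\qquad u_1=p\varphi-\frac{bS+\chi}{C},\qquad
u_r=K^{1-r}p^r\varphi\quad(2\leq r\leq2n).
\end{equation}
Substitution in (\ref{sys}) gives the exact equations
\begin{align}
pS&=\frac{bS+\chi}{C}+\frac{iC'-b}{C^2}K^{2n-1}u_{2n},\qquad
\chi'=\ell\rho\Bigl(S-\frac{K^{2n-1}}{C}u_{2n}\Bigr),\label{slow}\\
pu_r&=Ku_{r+1}+i(r-1)\frac{K'}{K}u_r-\delta_{r1}\,p\Bigl(\frac{bS+\chi}{C}\Bigr),\label{fast}
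\end{align}
where $u_{2n+1}$ stands for $-\sgn(X)u_1-bu_{2n}/(KC)$. Now put
\begin{equation}\label{z}
\psi=\omega S+\chi,\qquad u_r=K^{1/2-n}\sum_\lambda\lambda^{r-1}z_\lambda ,
\end{equation}
the sum running over the $2n$ roots of $\lambda^{2n}=-\sgn X$.

In the variables $z_\lambda$ the leading term of (\ref{fast}) is diagonal, and the factor $K^{1/2-n}$ cancels the diagonal part of the term in $K'/K$. The last term of (\ref{fast}) and the terms of (\ref{slow}) containing $u_{2n}$ give couplings of size $K^{n-1/2}X^{-2}=O(|X|^{-3/2})$. What remains is an off-diagonal matrix $\Theta$ acting on the $z_\lambda$, whose entries are constant combinations of $K'/K$ and $b/C$. Thus $\Theta=O(|X|^{-1})$ and $\Theta'=O(X^{-2})$.

We remove $\Theta$ by substituting $(1+\Xi)z$ for $z$, where $\Xi_{\lambda\lambda'}=\Theta_{\lambda\lambda'}/[iK(\lambda'-\lambda)]$ off the diagonal and $\Xi_{\lambda\lambda}=0$. This change is close to the identity for large $L$, and it leaves a remainder $O(K^{-1}X^{-2})$. For $Y=(z_\lambda,\psi,\chi)$ we arrive at
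\begin{equation}\label{nf}
Y'=\bigl[\Lambda+O(|X|^{-3/2})\bigr]Y,\qquad
\Lambda={\rm diag}\Bigl(iK\lambda-\frac{ib}{2nC}\Bigr)\oplus
\biggl[\begin{pmatrix}i\omega/C&0\\0&0\end{pmatrix}+O(\ell)\biggr].
\end{equation}
The intervals have length less than $x_0/\ell$, so the propagator of the last block and its inverse are uniformly bounded. The components $z_{\pm1}$ exist only for $X<0$, and $\Lambda$ changes only their phases. The other $z_\lambda$ grow or decay outwards.

\run{The corner equation}
For $\ell=0$ and $\chi=0$ the system (\ref{sys}) reduces to
\begin{equation}\label{corner}
p^N\varphi+\kappa_\pm Xp\varphi=\omega\varphi\qquad(\pm X>0),
\end{equation}
with $\varphi,\dots,p^{N-1}\varphi$ continuous at $X=0$. We apply Levinson's theorem \cite{Lev} to (\ref{nf}). It states that if $\Lambda$ is diagonal, the remainder is integrable, and no difference $\Re(\Lambda_j-\Lambda_k)$ changes sign, then there is a basis of solutions $(e_j+o(1))\exp\int\Lambda_j$.

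It follows that a solution whose derivatives grow at most polynomially has bounded $Y$. For such a solution $|S|$ and $|z_{\pm1}|$ have limits and the other $z_\lambda$ tend to zero. These solutions form a space of dimension $n+1$ on $X>0$. On $X<0$, those which also satisfy $S\to0$ form a space of dimension $n+1$. We call the elements of these two spaces admissible.

They can be written as Laplace integrals, as is standard for a linear profile \cite{BMPS,C,CPF}. On either side let
\begin{equation}\label{w}
w_m(X)=\int_{\gamma_m}k^{-1-i\nu}\exp\Bigl(ikX+\frac{ik^N}{N\kappa}\Bigr)dk,\qquad
y=\frac1{2\pi i}\sum_{m=1}^Nw_m .
\end{equation}
Here $\gamma_m$ lies on the Riemann surface of $\log k$, avoids the origin, and runs from infinity in the direction $\theta_{m-1}$ to infinity in the direction $\theta_m=(4m+1)\pi/2N$. An integration by parts shows that these functions solve (\ref{corner}). At the origin, with $\tau=(j-i\nu)/N$,
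\begin{equation}\label{zero}
p^jw_m(0)=\frac{(N\kappa)^\tau}{N}\,\Gamma(\tau)\,e^{i\pi\tau/2}\bigl(e^{2\pi im\tau}-e^{2\pi i(m-1)\tau}\bigr)
=\frac{2\pi i}{N}\,\frac{(N\kappa)^\tau e^{i\pi(2m-1/2)\tau}}{\Gamma(1-\tau)} .
\end{equation}
Since $e^{2\pi i\tau}=e^{2\pi\nu/N}\zeta^j$ with $\zeta=e^{2\pi i/N}$, any $N$ consecutive $w_m$ are independent.

For $X\to+\infty$ the functions $w_1,\dots,w_n$ decay exponentially, because their contours can be kept in the upper half plane, away from the real axis. The contour of $y$ is a loop around the origin. Rescaling $k$ by $X$ and using Hankel's integral we find
\begin{equation}\label{yas}
y\sim e^{3\pi\nu/2}X^{i\nu}/\Gamma(1+i\nu).
\end{equation}

For $X\to-\infty$ the $w_m$ with $-n<m<0$ decay exponentially, their contours lying in the lower half plane. In $w_0$ put $k=Ks$, so that the exponent becomes $i(K^N/\kappa)(s^N/N-s)$. Let the contour come in along $\arg s=\theta_{-1}$ to $|s|=1/2$, follow this circle to $s=1/2$, run along the real axis to $s=2$, and leave in the direction $\theta_0$. On it $\Im(s^N/N-s)\geq0$, and the only stationary point is $s=1$. The method of stationary phase gives
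\begin{equation}\label{was}
|w_0|\sim(\pi\kappa/n)^{1/2}K^{-N/2},\qquad p^rw_0\sim K^rw_0 .
\end{equation}
Hence $w_0$ has $|z_1|\to(\pi\kappa/n)^{1/2}$, while $z_{-1}$ and $S$ tend to zero. The contour of $w_{-n}$ is the mirror image of that of $w_0$, with its saddle at $\arg k=-\pi$, where $|k^{-i\nu}|=e^{-\pi\nu}$. Hence $w_{-n}$ has $|z_{-1}|\to e^{-\pi\nu}(\pi\kappa/n)^{1/2}$, while $z_1$ and $S$ tend to zero.

Counting dimensions, the admissible solutions are exactly
\begin{equation}\label{adm}
\varphi=Ay+\sum_{m=1}^nd_mw_m\quad(X>0),\qquad \varphi=\sum_{m=-n}^0d_mw_m\quad(X<0),
\end{equation}
with $\kappa_+$ used in the first expression and $\kappa_-$ in the second. The $N$ continuity conditions on these $N+1$ coefficients always have a nonzero solution.

\run{Absence of bound states}
Differentiation shows that, for any two solutions of (\ref{corner}), the current
\begin{equation}
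F(\varphi,\tilde\varphi)=\omega\,\overline\varphi\,\tilde\varphi+\sum_{j=1}^{2n}\overline{p^j\varphi}\;p^{N-j}\tilde\varphi
\end{equation}
is independent of $X$. When $Y$ and $\tilde Y$ are bounded, (\ref{var}) and (\ref{z}) give at either infinity
\begin{equation}\label{F}
F=\omega\,\overline S\tilde S+2n\bigl(\overline z_1\tilde z_1-\overline z_{-1}\tilde z_{-1}\bigr)+o(1),
\end{equation}
the $z_{\pm1}$ being absent on the right.

Suppose that a matched solution (\ref{adm}) has $d_0=0$. Then $F(\varphi,\varphi)$ is nonnegative at $+\infty$ and nonpositive at $-\infty$. This forces $A=d_{-n}=0$, so $\varphi$ decays exponentially at both ends. A scaling argument of Derrick's type \cite{D} excludes such a solution. Multiply (\ref{corner}) by the complex conjugate of $(Xp\varphi)'$, integrate over the line, and take the real part. The term containing $C=\kappa_\pm X$ gives $\frac12\int(C-XC')|p\varphi|^2=0$. The term containing $\omega$ has a purely imaginary integral. We are left with
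\[
\frac N2\int|p^{n+1}\varphi|^2dX=0,
\]
so that $\varphi=0$. Every nonzero matched solution therefore has $d_0\neq0$, and it is unique up to a factor.

\run{Matching at the horizon}
By the first form of (\ref{zero}), the data $p^j\varphi(0^+)$ of the admissible solutions on the right are
\[
(N\kappa_+)^{\tau_j^+}\,\Gamma(\tau_j^+)\,e^{i\pi\tau_j^+/2}B(\zeta^j),
\]
where $B$ is an arbitrary polynomial of degree at most $n$. On the left we use the second form of (\ref{zero}), together with the polynomial
\[
D(\xi)=\sum_{m=0}^nD_m\xi^m,\qquad D_{m+n}=d_m\,e^{2\pi m\nu_-/N}.
\]
After factors independent of $j$ have been absorbed into $B$, the continuity conditions read
\begin{equation}
\zeta^{jn}B(\zeta^j)=\frac{e^{-i\pi j/N}}{G_j}\,D(\zeta^j),\qquad j=0,\dots,N-1 .
\end{equation}
The left hand side is the general sequence whose discrete Fourier components $0,\dots,n-1$ vanish. The conditions on $D$ are therefore
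\begin{equation}\label{toep}
\sum_{m=0}^n\mu_{m-r-1/2}\,D_m=0,\qquad r=0,\dots,n-1 .
\end{equation}
We have just seen that there is no nonzero solution with $D_n=0$, which means that $Z(-\frac12)\neq0$. By Cramer's rule $D_0/D_n=(-1)^nZ(\frac12)/Z(-\frac12)$, and so
\begin{equation}\label{ratio}
\lim_{X\to-\infty}\Bigl|\frac{z_{-1}}{z_1}\Bigr|^2=e^{-2\pi\nu_-}\Bigl|\frac{d_{-n}}{d_0}\Bigr|^2
=e^{-2\pi\nu_-/N}\Bigl|\frac{D_0}{D_n}\Bigr|^2=R(\omega).
\end{equation}

\run{Removing the regulator}
It remains to show that $R_h$ tends to this number. We first compare $Y$ with the plane waves at the endpoints $|X|=x_0/\ell$, where $K\to\infty$ as $\ell\to0$.

A fast wave has $k=K\lambda(1+o(1))$. If its amplitude is $\lambda^{-1}K^{-N/2}$, then (\ref{var}) and (\ref{z}) give $z_\lambda=1+o(1)$, and all other components are $o(1)$. For $\lambda=\pm1$ its current is $|\varphi|^2\,\partial_k(k^{N+1}+Ck^2-bk)=\pm2n+o(1)$. The slow solutions are parametrized by $(\psi,\chi)$. They have $p^r\varphi=O(\ell^r)$, so their components $z_\lambda$ are $O(K^{n-1/2}\ell)=o(1)$. At each endpoint, then, the components of $Y$ are the plane wave amplitudes up to a matrix $1+o(1)$. In particular, for an emission mode the growing components at both endpoints, and $(\psi,\chi)$ at the left one, are $o(1)|Y|$.

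Now write (\ref{nf}) as an integral equation. Integrate the growing components inwards from the endpoint, and all the others outwards from $\pm L$. Every propagator that occurs is uniformly bounded, so on each interval
\[
\sup|Y|\leq M\,|Y(\pm L)|+\bigl(ML^{-1/2}+o(1)\bigr)\sup|Y| ,
\]
with $M$ independent of $\ell$ and $L$. For $L$ large and $\ell$ small we get $\sup|Y|\leq2M|Y(\pm L)|$.

Take any sequence $\ell\to0$ and any emission modes, normalized so that the vector $(\varphi,\dots,p^{2n}\varphi,\chi)$ has unit length at $X=0$. Along a subsequence these data converge. The modes then converge, locally uniformly, to a nonzero solution of (\ref{sys}) with $\ell=0$, and its $Y$ is bounded at both ends. Integrating (\ref{nf}) between the left endpoint and a fixed $X\leq-L$ we also have
\begin{equation}\label{tail}
|\psi(X)|+|\chi(X)|\leq M'|X|^{-1/2}+o(1),\qquad
\bigl|\,|z_{\pm1}(-x_0/\ell)|-|z_{\pm1}(X)|\,\bigr|\leq M'|X|^{-1/2} .
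\end{equation}
Let $\ell\to0$ and then $X\to-\infty$. The first inequality shows that the limit has $\chi=0$, since $\chi$ is now constant, and that $S\to0$ on the left. The limit is therefore the matched solution (\ref{adm}). The second inequality shows that the moduli of the two real fast amplitudes converge to the values of $|z_{\pm1}|$ at $-\infty$, and the value of $|z_1|$ is not zero. Thus $R_h\to R$ along the subsequence, and (\ref{main}) follows because the sequence was arbitrary.

If there were two independent emission modes along a sequence $\ell\to0$, we could combine them so as to cancel the wave with $k>0$. This contradicts what has just been shown, and uniqueness follows.

\run{Subluminal dispersion}
We use the reflection that relates the two kinds of dispersion (see \cite{CPF,CW}). Changing $x$ into $-x$, and the overall sign, turns (\ref{mode}) with $\sigma=-1$ into an equation with $\sigma=1$, the same $\omega$, and $\kappa_\pm$ exchanged. The emission mode now has no slow wave on the right. The previous argument, with the first inequality of (\ref{tail}) used on that side, gives a limit $\tilde\varphi\neq0$ that decays for $X\to+\infty$ and has bounded $\tilde Y$.

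Hence $F(\tilde\varphi,\tilde\varphi)=F(\varphi,\tilde\varphi)=0$, where $\varphi$ is the matched solution (\ref{adm}) of the reflected problem. By (\ref{F}) and the absence of bound states, the first equality implies that $|\tilde z_{-1}|$ has a nonzero limit at $-\infty$. The second implies that $|\tilde z_1/\tilde z_{-1}|$ and $|z_{-1}/z_1|$ have the same limit there. Since the reflection reverses $k$, the limit of $R_h$ is $\lim|\tilde z_1/\tilde z_{-1}|^2$, which is (\ref{ratio}) with $\kappa_\pm$ exchanged. This completes the proof.

\section{The spectrum}

We write the formulas for $\sigma=1$, and put $T_\pm=\kappa_\pm/2\pi$.

\run{Differentiable horizons}
If $\kappa_+=\kappa_-=\kappa$, then $G_j^{-1}=\sin(\pi\tau_j)/\pi$. The only nonzero entries in (\ref{Z}) are $\mu_{\mp1/2}$, with $|\mu_{\mp1/2}|=(N/2\pi)e^{\pm\pi\nu/N}$. Both matrices are triangular, and
\begin{equation}\label{smooth}
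R=e^{-2\pi\nu/N}\,e^{-4\pi n\nu/N}=e^{-2\pi\omega/\kappa}.
\end{equation}
This is (\ref{db}), for every $N$ and either sign of the dispersion. Under (ii), continuity of the slope is enough for it, and no rate of continuity is required.

\run{Low frequencies}
Set $A=1$ in (\ref{adm}). The continuity conditions depend smoothly on $\omega$, and at $\omega=0$ we have $y=1$ by the residue theorem. Define $\xi_m=\kappa_-^{1/N}\zeta^m$ for $-n\leq m\leq0$, and $\xi_m=\kappa_+^{1/N}\zeta^m$ for $1\leq m\leq n$. By (\ref{zero}) the conditions at $\omega=0$ are
\[
\sum_{m\leq0}d_m\xi_m^j-\sum_{m>0}d_m\xi_m^j=\frac{N}{2\pi i}\,\delta_{j0},\qquad j=0,\dots,N-1 .
\]
This is a nonsingular Vandermonde system, and Lagrange interpolation gives $d_0=(N/2\pi i)\prod_{m\neq0}(1-\xi_0/\xi_m)^{-1}$. With $\eta=(\kappa_-/\kappa_+)^{1/N}$,
\[
\prod_{m\neq0}\Bigl|1-\frac{\xi_0}{\xi_m}\Bigr|^2=\prod_{m=1}^{N-1}(1-\zeta^m)(1-\eta\zeta^m)=N\sum_{j=0}^{N-1}\eta^j .
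\]
Conservation of the current (\ref{F}), together with (\ref{yas}) and (\ref{was}), gives $2\pi\kappa_-|d_0|^2(1-R)=\omega+O(\omega^2)$. Therefore
\begin{equation}\label{low}
R=1-\frac{\omega}{T_0}+O(\omega^2),\qquad
\frac1{T_0}=\frac1N\sum_{j=0}^{N-1}\frac{1}{T_-^{\,1-j/N}\,T_+^{\,j/N}} .
\end{equation}
For the corner, this is the exact form of the averaging found in \cite{FP1}. The mean is not symmetric in the two sides, and it depends on $N$.

\run{High frequencies}
For fixed $a$ and $u\to+\infty$, Stirling's formula gives $\Gamma(a-iu)=\Gamma(-iu)(-iu)^a[1+ia(a-1)/2u+O(u^{-2})]$. Write $G_j^{-1}=(\kappa_-/\kappa_+)^{j/N}\sin(\pi\tau_j^-)\Gamma(\tau_j^-)/\pi\Gamma(\tau_j^+)$. The powers of $\kappa_\pm$ cancel, and up to a factor independent of $j$,
\begin{equation}\label{stir}
\frac{e^{-i\pi j/N}}{G_j}\propto1+\frac{i(\kappa_+-\kappa_-)}{2N\omega}\,j(N-j)+O(\omega^{-2}).
\end{equation}
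Then (\ref{toep}) gives $D_m/D_n=O(\omega^{-1})$ for $m<n$. The leading term of $D_0/D_n$ follows from the equation with $r=0$ and the sum $\sum_jj(N-j)\zeta^{jn}=-N/[2\cos^2(\pi/2N)]$. We obtain
\begin{equation}\label{high}
R=\biggl[\frac{\kappa_+-\kappa_-}{4N\omega\cos^2(\pi/2N)}\biggr]^2\exp\Bigl(-\frac{\omega}{NT_-}\Bigr)\bigl[1+O(\omega^{-1})\bigr]
\qquad(\kappa_+\neq\kappa_-).
\end{equation}
This is not a pure exponential. Hence \emph{$R$ is a Boltzmann factor if and only if $\kappa_+=\kappa_-$}, and no prescription that assigns a single temperature to the pole can reproduce it otherwise. With the quartic regulator, an arbitrarily small jump produces a tail at three times the Hawking temperature.

The exponent has a simple interpretation, although the proof does not use it. A ray inside the horizon obeys $X=(\omega-k^N)/\kappa_-k$. Turning $k$ through an angle $\pi$, from negative to positive values, gives $|\Im\int X\,dk|=\pi\omega/\kappa_-$. This is the momentum space counterpart of the rotations used in \cite{DR,HH,V}. A corner allows the ray to jump to another root of $k^N=\omega$ as soon as it reaches $X=0$. The nearest roots lie at an angle $\pi/N$ from the negative axis, so the exponent is divided by $N$.

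\run{Rounded corners}
The bounds on $C'$ and $C''$ were needed only for $|X|\geq L$. For $|X|\leq L$ we used only the uniform convergence of $C$ and $b$ and a uniform bound on $\rho$. Eq.~(\ref{main}) therefore also holds for smooth metrics in which the slope passes monotonically from $\kappa_-$ to $\kappa_+$ over a distance $o(\ell)$.

\run{Rotating and charged black holes}
The charge is already included, since $b(0)=E-e\Phi_H$. For the Kerr-Newman metric in ingoing coordinates, the separated radial equation \cite{Car} takes the form (\ref{mode}) with $h=0$, $x=r-r_H$ and
\[
c=\frac{\Delta}{2(r_H^2+a^2)},\qquad b=\frac{E(r^2+a^2)-aJ-eQr}{r_H^2+a^2}.
\]
Separability persists when $\Delta$ is replaced by any function of $r$, in particular by one with a corner at $r_H$. If the regulator is added to this radial equation, all the results above hold with $\omega=E-\Omega J-e\Phi_H>0$. For the Kerr-Newman metric itself, (\ref{smooth}) is the full law (\ref{db}).

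\run{Spinning particles}
The outgoing component of a massless Dirac field in two dimensions obeys, with the same kind of regulator,
\[
\bigl[\sigma h^{2n}p^N+\tfrac12(cp+pc)\bigr]\varphi=b\varphi,\qquad c=1+v,\quad b=E-e\Phi ,
\]
where $p$ refers to $x$, and we assume (i) and (ii). There is now one slow wave, and the incoming fast wave with $k<0$ is filled. The emission mode and $R_h$ are defined as before, and the mean number emitted is $R_h/(1+R_h)$. After rescaling we have (\ref{sys}) with $\chi=0$ and $b$ replaced by $b+iC'/2$. The proof changes in three places.

First, in (\ref{z}) we replace $K^{1/2-n}$ by $K^{1-n}$, and $\psi$ by $z_0=|C|^{1/2}S$. The diagonal entries of (\ref{nf}) are then $iK\lambda-ib/2nC$ and $ib/C$. The entries coupling $z_\lambda$ into $z_0'$ are constant multiples of $(iC'/2-b)/|C|$. They obey the same bounds as $\Theta$ and are removed with it, $z_0$ being counted as $\lambda=0$. All other new couplings are $O(K^{-1}X^{-2})$. At the endpoints, fast and slow waves of amplitudes $\lambda^{-1}K^{-n}$ and $|C|^{-1/2}$ give the unit vectors up to $o(1)$. The removal of the regulator therefore proceeds as before.

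Second, $\nu$ becomes $\nu+i/2$ in (\ref{w}), and the power $K^{-N/2}$ in (\ref{was}) becomes $K^{-n}$. The relative factor $e^{-\pi\nu}$ between the two saddles is unchanged. We recover (\ref{toep}) and (\ref{ratio}), with
\begin{equation}\label{dirac}
\tau_j^\pm=\frac{j+\frac12-i\nu_\pm}{N}
\end{equation}
in (\ref{G}).

Third, the current is now $F=C\overline\varphi\tilde\varphi+\sum_{j=0}^{2n}\overline{p^j\varphi}\,p^{2n-j}\tilde\varphi$, with asymptotic form $\sgn(X)\overline z_0\tilde z_0+2n(\overline z_1\tilde z_1+\overline z_{-1}\tilde z_{-1})$. The scaling argument no longer excludes bound states. By (\ref{toep}), however, a bound state requires $Z(\frac12)=Z(-\frac12)=0$. Otherwise $(D_0,D_n)\neq(0,0)$, and the limit and reflection arguments apply, with the ratio taken in $[0,\infty]$. The determinant $Z(-\frac12)$ is real analytic for $\omega\geq0$, and Stirling's formula shows that it does not vanish for large $\omega$.

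Thus (\ref{main}), with (\ref{dirac}), holds for the Dirac field at all but at most finitely many frequencies. For $\kappa_+=\kappa_-$ it again gives (\ref{smooth}), and with it the Fermi-Dirac spectrum. In (\ref{stir}) the factor $j(N-j)$ becomes $(j+\frac12)(N-j-\frac12)$. This multiplies the modulus of the sum over $j$ by $\sin(\pi/2N)$, so that
\begin{equation}\label{spin}
\lim_{\omega\to\infty}\frac{R_{\rm Dirac}}{R_{\rm scalar}}=\sin^2\frac{\pi}{2N}\qquad(\kappa_+\neq\kappa_-).
\end{equation}

\section{Conclusions}

Equations (\ref{main}), (\ref{low}), (\ref{high}) and (\ref{spin}) extend the tunneling law to horizons through which no analytic continuation is possible. Within the class (i)--(ii) they also identify what the usual law needs, namely that the slope of the metric be continuous at the horizon. When it is, the regulator, the spin and all other details drop out. When it is not, the ratio of emission to absorption is still local and explicit, but it depends on the interior surface gravity, on the spin, and on the order and sign of the dispersion. These effects remain finite as the cutoff goes to infinity, so the universality of the Hawking spectrum fails already for Lipschitz metrics.

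The results concern the stationary state of a test field with a single dispersive term, and the regulator is removed at fixed frequency. We have not estimated the rate of convergence, nor treated massive or four-dimensional spinors. It is natural to expect that a jump in a higher derivative produces a similar tail, with a coefficient that vanishes with the regulator, but this has not been proved here.

\end{document}
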